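\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gb}{\boldsymbol{G}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Sim}{\mathbb S}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title[Unipotent classes in symplectic groups]
{Nichols algebras over unipotent classes\\ in symplectic groups. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Carnovale and Garc\'ia proved that the unipotent conjugacy classes of $\PSp_{2n}(q)$ outside a short list support only infinite-dimensional Nichols algebras. We give a short proof, based on the criterion of type C and on the action of a unipotent element on totally isotropic planes. It does not use the classification of the unipotent classes.
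\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To classify the finite-dimensional complex pointed Hopf algebras over a finite group, one has to know which of its conjugacy classes can support a finite-dimensional Nichols algebra. A class $\Oc$ \emph{collapses} \cite[2.2]{AFGV} if $\dim \mathfrak B(\Oc,\mathbf q)=\infty$ for all finite faithful $2$-cocycles $\mathbf q$. Fix a prime $p$, a power $q$ of $p$ and $n\ge 2$, and put $\Gb=\PSp_{2n}(q)$; the case $(n,q)=(2,2)$ is allowed. We prove the following.

\begin{theorem}\label{th:main}
Every non-trivial unipotent conjugacy class of $\Gb$ that does not appear in Table I is of type C, and therefore collapses.
\end{theorem}

\begin{gather}\tag*{Table I}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $q$ & elements $u$ & label in \cite{ACG2}\\
\hline
$\ge 2$ & even & transvections & $W(1)^{n-1}\oplus V(2)$\\
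\hline
$\ge 2$ & odd, & transvections & $(1^{2n-2},2)$\\
 & not a square & & \\
\hline
$2$ & even & $u^2=1$ and & $W(2)$\\
 & & $(x,ux)=0$ for all $x$ & \\
\hline
\end{tabular}
\end{gather}

All these classes occur in \cite[Table I]{ACG2}. So Theorem \ref{th:main} contains the main result of that paper, \cite[Theorem 1.1]{ACG2}, where the trivial class is tacitly left out. The table there has four more entries. Three of them, in $\PSp_4(2)$, $\PSp_4(3)$ and $\PSp_6(2)$, were removed by individual calculations in \cite[Lemmata 2.15--2.17]{ACG3}. The fourth consists of the transvections for $q=9$. These are listed as not being of type C in \cite{ACG3,ACG4}, but Lemma \ref{lem:no-shear} shows that $9$ behaves like any other odd square.

The proof in \cite{ACG2} starts from the classification of the unipotent classes \cite{LS}, separately for $q$ odd and $q$ even, and follows the splitting of each class over $\F_q$. It then checks the criteria of types D and F family by family, using results on linear, unitary and symmetric groups together with explicit matrices. The later papers \cite{ACG3,ACG4,AC} take that theorem as an input, and we are not aware of another proof.

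We replace types D and F by the criterion of type C. It was introduced afterwards in \cite{ACG3} and rests on the classification in \cite{HV}. This criterion applies to arbitrary finite groups, and it is the only fact about Nichols algebras that we use. The rest is linear algebra, the normal structure of $\SL_2(q)$ and the isomorphism $\Sp_4(2)\simeq\Sim_6$.

The main point is that most unipotent elements act trivially on one totally isotropic plane and non-trivially on another. Their class then splits in the stabilizer of a plane, and this gives type C in every characteristic. Only the regular elements and certain elements with $(u-1)^2=0$ remain, and they are easy to treat directly.

Several ingredients have precedents. Two conjugates are told apart by means of a parabolic subgroup in \cite[Remark 3.13]{ACG2} and \cite[Lemma 2.12]{ACG3}. Lemma \ref{lem:criterion}\,(a) is in \cite[Lemma 2.7]{ACG3}, and part (b) is a variant of \cite[Theorem 2.3]{AC}, where the role of $K$ is played by a quasi-simple group. The reduction to $\Sim_6$ in Lemma \ref{lem:regular-2} is that of \cite[Lemma 4.20]{ACG2}. Lemma \ref{lem:no-shear} is close to \cite[Lemma 3.6]{ACG1} and \cite[Lemma 2.15]{ACG3}. None of these results is assumed below.

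For $q$ even, the classes in Table I contain a copy of the rack of transpositions of $\Sim_6$. The Nichols algebras over that rack were recently shown to be infinite-dimensional by quite different methods \cite[Theorem 1.1]{FK}. We do not need this either.

\subsection*{Notation}
All groups are finite. We write $\Oc_x^H$ for the orbit of $x$ under conjugation by $H$, and $[K,s]$ for the subgroup generated by the commutators $[k,s]=ksk^{-1}s^{-1}$, $k\in K$. If $s$ normalizes $K$, then $[K,s]$ is a normal subgroup of $K$. The subgroup of $M$ generated by the elements of order prime to $p$ is denoted by $O^p(M)$. It is characteristic in $M$, it has no non-trivial quotient that is a $p$-group, and an epimorphism $M\to M'$ maps it onto $O^p(M')$. Numbered references to \cite{ACG2,ACG3,AC} follow the arXiv versions.

\section{Preliminaries on racks}

\subsection{The collapsing criterion}
A conjugacy class $\Oc$ of a group $G$ is a rack under conjugation. It is \emph{of type C} if there are a subgroup $H$ of $G$ and $r,s\in\Oc\cap H$ such that $R=\Oc_r^H$ and $S=\Oc_s^H$ satisfy
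\begin{gather*}
rs\ne sr,\qquad R\ne S,\qquad H=\langle R,S\rangle,\\
\min\{|R|,|S|\}>2\quad\text{or}\quad \max\{|R|,|S|\}>4.
\end{gather*}
This property depends only on the rack $\Oc$ \cite[Definition 2.3, Lemma 2.8]{ACG3}.

\begin{theorem}\label{th:typeC}
\cite[Theorem 2.9]{ACG3} Conjugacy classes of type C collapse. \qed
\end{theorem}

\subsection{Classes that split in a subgroup}

\begin{lemma}\label{lem:criterion}
Let $\Oc$ be a conjugacy class of $p$-elements in a group $G$, let $P$ be a subgroup of $G$, and let $r,s\in\Oc\cap P$ be not conjugate in $P$. Each of the following conditions implies that $\Oc$ is of type C.
\begin{enumerate}
\item[(a)] $p$ is odd and $rs\ne sr$.
\item[(b)] There are a normal subgroup $M$ of $P$ and a homomorphism $\pi$ defined on $P$ such that $M\cap\ker\pi$ is a $p$-group and $K=O^p(M)$ satisfies
\[
[K,r]\ne 1,\qquad [\pi(K),\pi(s)]=\pi(K).
\]
\end{enumerate}
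\end{lemma}

\begin{proof}
If $t$ has odd order and does not commute with $x$, then $|\Oc_x^{\langle t\rangle}|\ge3$. This gives (a), with $H=\langle r,s\rangle$.

Assume (b). Then $K=[K,s](K\cap\ker\pi)$, so $K/[K,s]$ is a $p$-group. Hence
\[
K=[K,s]\subseteq\langle\Oc_s^K\rangle.
\]
As $r$ does not centralize $K$, it fails to commute with some $s'\in\Oc_s^K$. If $p$ is odd, we apply (a) to $r$ and $s'$.

Let $p=2$ and $H=\langle K,r,s\rangle\subseteq P$. The classes $R=\Oc_r^H$ and $S=\Oc_s^H=\Oc_{s'}^H$ are distinct. They generate $H$, because $K\subseteq\langle S\rangle$. Finally, $K$ is generated by elements of odd order and is centralized neither by $r$ nor by $s$, since $[K,s]=K\neq1$. Thus $|R|,|S|\ge3$.
\end{proof}

\section{Preliminaries on finite symplectic groups}

Let $V$ be an $\F_q$-vector space of dimension $2n$ with a non-degenerate alternating form $(\,,\,)$. From now on $G=\Sp(V)$. The order of $Z(G)$ is prime to $p$, so $G\to\Gb$ is bijective on $p$-elements, that is, on unipotent elements. It therefore identifies the unipotent classes of the two groups as racks, and we work in $G$. We shall use Witt's theorem: an injective linear map from a subspace of $V$ to $V$ that preserves the form extends to an element of $G$. For this and the other standard facts on classical groups see \cite{T}.

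\subsection{Unipotent elements}
Let $u\ne1$ be a unipotent element of $G$. Put
\[
N=u-1,\qquad \beta(x)=(x,Nx),\quad x\in V.
\]
We call $u$ \emph{regular} if $\dim\ker N=1$, and a \emph{transvection} if $\dim NV=1$. Since $(Nx,y)=-(x,u^{-1}Ny)$, we have
\begin{equation}\label{eq:perp}
(\ker N^j)^\perp=N^jV,\qquad j\ge0.
\end{equation}
If $N^2=0$, then $u^{-1}N=N$, so the bilinear form $(x,Ny)$ is symmetric; its radical is $\ker N$.

A \emph{plane} will always mean a totally isotropic subspace of dimension $2$. We say that $u$ \emph{fixes} a plane $W$ if it is the identity on $W$. We say that $u$ \emph{shears} $W$ if $uW=W$ but $u$ is not the identity on $W$.

\begin{lemma}\label{lem:planes}
\emph{(a)} If $u$ is not regular, then it fixes a plane $W_0$. If moreover $n\ge3$, then one can take $W_0\ne NV$.

\emph{(b)} If $u$ shears no plane, then $N^2=0$ and $\beta(x)\ne0$ for all $x\notin\ker N$.
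\end{lemma}

\begin{proof}
(a) As $N$ is nilpotent and non-zero, there is $0\ne v\in\ker N\cap NV$. By \eqref{eq:perp}, $W_0=\langle v,w\rangle$ is a fixed plane for any $w\in\ker N\setminus\langle v\rangle$. If $n\ge3$ and $\dim NV=2$, then $\dim\ker N\ge4$ and we choose $w\notin NV$.

(b) If $x\in\ker N^2\setminus\ker N$ and $\beta(x)=0$, then $\langle x,Nx\rangle$ is a sheared plane. So it suffices to find such an $x$ when $N^2\ne0$. Take $x=Ny$ with $y\in\ker N^3\setminus\ker N^2$. Then $x\in NV$ and $Nx\in\ker N$, whence $\beta(x)=0$ by \eqref{eq:perp}.
\end{proof}

\subsection{The stabilizer of a plane}\label{subsec:stabilizer}
Given a plane $W$, we set
\begin{align*}
P&=\{g\in G: gW=W,\ \det g|_W=1\},\\
M&=\{g\in P: g \text{ acts trivially on } W^\perp/W\},\qquad K=O^p(M),
\end{align*}
and we let $\pi\colon P\to\SL(W)$ be the restriction. Both $M$ and $K$ are normal in $P$. The form identifies $V/W^\perp$ with $W^*$, which is isomorphic to $W$ as an $\SL(W)$-module. So $M\cap\ker\pi$ acts trivially on $W$, $W^\perp/W$ and $V/W^\perp$, and hence is a $p$-group.

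Write $V=(W\oplus W')\perp X$, with $W'$ a plane. Every element of $\GL(W)$ extends to an element of $G$ that acts contragrediently on $W'\simeq W^*$ and trivially on $X$. Hence $\pi(M)=\SL(W)$, and $\pi(K)$ is the group $D=O^p(\SL(W))$. We have:
\begin{align}
\label{eq:transitive}
&D \text{ is transitive on } W\setminus\{0\};\\
\label{eq:commutator}
&[D,a]=D \text{ for every unipotent } a\ne1 \text{ in } \SL(W).
\end{align}
Indeed, if $q>3$, then $D=\SL(W)$ is quasi-simple and both claims are clear. If $q\le3$, then $D$ has order $q^2-1$ and acts freely on $W\setminus\{0\}$, since the stabilizers in $\SL(W)$ are $p$-groups. For $q=2$, $D$ is cyclic of order $3$ and $a$ inverts it. For $q=3$, $D$ is the quaternion group and $a$ permutes cyclically its three subgroups of order $4$.

Lemma \ref{lem:criterion}\,(b) and \eqref{eq:commutator} now give:

\begin{cor}\label{cor:plane}
Let $\Oc$ be a unipotent class of $G$ and let $r,s\in\Oc\cap P$ be not conjugate in $P$. If $s$ shears $W$ and $r$ does not centralize $K$, then $\Oc$ is of type C. \qed
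\end{cor}

The condition on $r$ rarely fails.

\begin{lemma}\label{lem:centralizer}
Let $u\ne1$ be a unipotent element of $P$ that centralizes $K$. Then $NV=W$, and $\beta$ is constant on $V\setminus\ker N$.
\end{lemma}

\begin{proof}
The nilpotent map $N$ commutes with $K$ and kills a non-zero vector of $W$. By \eqref{eq:transitive}, $NW=0$.

Let $x\in W^\perp$ and $v=Nx\in W^\perp$. Then $K$ fixes $v$, since
\[
(k-1)v=N(k-1)x\in NW=0,\qquad k\in K.
\]
Suppose that $v\ne0$. Then $v\notin W$ by \eqref{eq:transitive}. Pick $0\ne w\in W$. As $W\oplus\langle v\rangle$ is totally isotropic, some $g\in G$ is the identity on $W$ and sends $v$ to $v+w$. This $g$ lies in $P$, so it normalizes $K$. Then $K$ fixes $w=gv-v$, contrary to \eqref{eq:transitive}. Thus $W^\perp\subseteq\ker N$.

Now $K$ is transitive on the non-zero vectors of $V/W^\perp$, and it preserves the proper subspace $\ker N/W^\perp$. So $\ker N=W^\perp$, and $NV=W$ by \eqref{eq:perp}. It follows that $\beta$ descends to a $K$-invariant function on $V/W^\perp$, which must be constant away from $0$.
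\end{proof}

\section{Unipotent classes in finite symplectic groups}

In this section $u\ne1$ is unipotent and $\Oc=\Oc_u^G$.

\subsection{Non-regular classes}

\begin{lemma}\label{lem:generic}
Assume that $u$ is not regular and shears a plane. Then $\Oc$ is of type C, unless $n=2$, $q$ is even, $N^2=0$ and $\beta=0$.
\end{lemma}

\begin{proof}
Let $W$ be a plane sheared by $u$, with the notation of \S\ref{subsec:stabilizer}, and let $W_0$ be as in Lemma \ref{lem:planes}\,(a). Choose $g\in G$ with $gW_0=W$, and put $s=u$, $r=gug^{-1}$. Both lie in $P$, and they are not conjugate there because $\pi(r)=1\ne\pi(s)$. By Corollary \ref{cor:plane} we may assume that $r$ centralizes $K$.

Apply Lemma \ref{lem:centralizer} to $r$ and conjugate back by $g$. We get that $NV=W_0$ and that $\beta$ is constant on $V\setminus\ker N$. The first fact gives $N^2=0$ and, by the choice of $W_0$, $n=2$. The second gives $\beta=0$, because $\beta$ vanishes on $W$ and $W\not\subseteq\ker N$. So the non-zero symmetric form $(x,Ny)$ is alternating, and $q$ is even.
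\end{proof}

\begin{lemma}\label{lem:no-shear}
Assume that $u$ shears no plane. Then $\Oc$ is of type C, unless $u$ is a transvection and $q$ is either even or not a square.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:planes}\,(b), $N^2=0$ and $\beta$ is an anisotropic quadratic form on $V/\ker N$. If $q$ is even, then $\beta\colon V/\ker N\to\F_q$ is additive, hence injective, and $u$ is a transvection. So let $q$ be odd, and assume that $u$ is not one of the stated exceptions.

Fix $x\notin\ker N$. We claim that there are a subfield $\Bbbk$ of $\F_q$, a non-square $\epsilon$ of $\Bbbk$ and $y\in V$ with $\beta(y)=\epsilon\beta(x)$. If $u$ is not a transvection, take $\Bbbk=\F_q$: a non-degenerate quadratic form in at least two variables over $\F_q$ takes every non-zero value. Otherwise $q$ is a square and we take $\Bbbk=\F_{\sqrt q}$. Then any non-square $\epsilon$ of $\Bbbk$ equals $\lambda^2$ for some $\lambda\in\F_q$, and $y=\lambda x$ works.

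Since $(y,Ny)=(Nx,-\epsilon x)\ne0$, there is $g\in G$ with $gy=Nx$ and $gNy=-\epsilon x$. The elements $s=u$ and $r=gug^{-1}$ preserve $\langle x,Nx\rangle$. In the basis $x,Nx$ they act by the matrices
\[
\bar s=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\bar r=\begin{pmatrix}1&-\epsilon\\0&1\end{pmatrix},
\]
which lie in $\SL_2(\Bbbk)$ and do not commute. A matrix $h$ over $\Bbbk$ with $h\bar r=\bar sh$ has the form $\left(\begin{smallmatrix}0&-\epsilon c\\c&d\end{smallmatrix}\right)$, so $\det h=\epsilon c^2\ne1$. Hence $r$ and $s$ are not conjugate in $\langle r,s\rangle$, and Lemma \ref{lem:criterion}\,(a) applies.
\end{proof}

\subsection{Regular classes}
Here $u$ has a single Jordan block, of size $2n\ge4$.

\begin{lemma}\label{lem:regular}
If $u$ is regular and $q>2$, then $\Oc$ is of type C.
\end{lemma}

\begin{proof}
As $N^2\ne0$, $u$ shears a plane $W$ by Lemma \ref{lem:planes}\,(b). We use the notation of \S\ref{subsec:stabilizer}. Since $q>2$, there is $g\in G$ with $gW=W$ and $\det g|_W\ne1$. Both $s=u$ and $r=gug^{-1}$ shear $W$. In particular $r$ does not centralize $K$, by \eqref{eq:commutator}.

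Suppose that $r=hsh^{-1}$ with $h\in P$. Then $z=h^{-1}g$ commutes with $u$. So it is a polynomial in $N$, and has only one eigenvalue $\lambda$. Since $z$ is symplectic, $\lambda=\lambda^{-1}$. Thus $\det g|_W=\det z|_W=\lambda^2=1$, a contradiction. Hence Corollary \ref{cor:plane} applies.
\end{proof}

\begin{lemma}\label{lem:regular-2}
If $u$ is regular and $q=2$, then $\Oc$ is of type C.
\end{lemma}

\begin{proof}
Let $E=\ker N^{n-2}$. By \eqref{eq:perp}, $E^\perp=\ker N^{n+2}\supseteq E$. Let $P_0\ni u$ be the stabilizer in $G$ of the complete flag $(\ker N^j)_{0\le j\le n-2}$ of $E$. The natural map
\[
\rho\colon P_0\to\Sp(E^\perp/E)\simeq\Sp_4(2)\simeq\Sim_6
\]
is onto. Its kernel is a $2$-group: as $q=2$, $P_0$ acts by unitriangular matrices on $E$ and on $V/E^\perp\simeq E^*$.

The element $a=\rho(u)$ is a Jordan block of size $4$, so it has order $4$. It normalizes an abelian subgroup $A\ne1$ of odd order on which $a^2$ acts by inversion. Indeed, up to conjugation in $\Sim_6$ there are two possibilities:
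\begin{align*}
a&=(2\,3\,5\,4), & A&=\langle(1\,2\,3\,4\,5)\rangle;\\
a&=(1\,4\,2\,5)(3\,6), & A&=\langle(1\,2\,3),(4\,5\,6)\rangle.
\end{align*}
The endomorphism $t\mapsto[t,a]$ of $A$ is then injective, so $[A,a]=A$.

Since $a^{-1}$ is conjugate to $a$ in $\Sim_6$, some $P_0$-conjugate $r$ of $s=u$ has $\rho(r)=a^{-1}$. Put $P_1=\rho^{-1}(A\langle a\rangle)$ and $M_1=\rho^{-1}(A)$. The elements $r$ and $s$ have different images in $P_1/M_1\simeq\mathbb Z/4$, so they are not conjugate in $P_1$. Also $\rho(O^2(M_1))=A$, and $\rho(r)$ does not centralize $A$. Hence Lemma \ref{lem:criterion}\,(b) applies to $P_1$, $M_1$ and $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
There are three cases.
\begin{itemize}
\item[$\diamond$] If $u$ is regular, then $\Oc$ is of type C by Lemmata \ref{lem:regular} and \ref{lem:regular-2}.
\item[$\diamond$] If $u$ shears no plane, then $\Oc$ is of type C or lies in one of the first two rows of Table I, by Lemma \ref{lem:no-shear}.
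\item[$\diamond$] If $u$ is not regular and shears a plane, then $\Oc$ is of type C or lies in the third row of Table I, by Lemma \ref{lem:generic}.
\end{itemize}
The classes of type C collapse by Theorem \ref{th:typeC}.

It remains to justify the last column of Table I. The labels in the first two rows are the names in \cite{ACG2} of the classes of Jordan type $(1^{2n-2},2)$, that is, of the transvections. In the third row, $(x,Ny)$ is a non-degenerate alternating form on $V/\ker N$. This space has dimension $2$, because $N\neq0$, $N^2=0$ and $\dim V=4$. If $x,y$ lift a basis of it, then $V=\langle x,Nx\rangle\oplus\langle y,Ny\rangle$ is the sum of two planes sheared by $u$. This is the meaning of the label $W(2)$ in \cite[\S4.2.1]{ACG2}. \qed

\begin{thebibliography}{AAHLRV}

\bibitem[AAHLRV]{FK} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher and L. Vendramin,
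\emph{Higher Fomin--Kirillov algebras are infinite-dimensional}, arXiv:2610.10144.

\bibitem[AC]{AC} N. Andruskiewitsch and G. Carnovale,
\emph{Hopf algebras over Chevalley groups}, arXiv:2603.12428.

\bibitem[ACG1]{ACG1} N. Andruskiewitsch, G. Carnovale and G. A. Garc\'ia,
\emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type I. Non-semisimple classes in $\PSL_n(q)$},
J. Algebra \textbf{442} (2015), 36--65.

\bibitem[ACG2]{ACG2} \bysame,
\emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type II. Unipotent classes in symplectic groups},
Commun. Contemp. Math. \textbf{18} (2016), 1550053; arXiv:1412.7397.

\bibitem[ACG3]{ACG3} \bysame,
\emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type III. Semisimple classes in $\PSL_n(q)$},
Rev. Mat. Iberoam. \textbf{33} (2017), 995--1024; arXiv:1506.06794.

\bibitem[ACG4]{ACG4} \bysame,
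\emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type IV. Unipotent classes in Chevalley and Steinberg groups},
arXiv:1612.07964.

\bibitem[AFGV]{AFGV} N. Andruskiewitsch, F. Fantino, M. Gra\~na and L. Vendramin,
\emph{Finite-dimensional pointed Hopf algebras with alternating groups are trivial},
Ann. Mat. Pura Appl. (4) \textbf{190} (2011), 225--245.

\bibitem[HV]{HV} I. Heckenberger and L. Vendramin,
\emph{The classification of Nichols algebras over groups with finite root system of rank two},
J. Eur. Math. Soc. \textbf{19} (2017), 1977--2017.

\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz,
\emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras},
Amer. Math. Soc., Providence, RI, 2012.

\bibitem[T]{T} D. E. Taylor,
\emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
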